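\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Co}{Cone_{\Sigma}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Exact Boundary Growth Rate of the Singular Equation $-\Delta u=u^{-\gamma}$ in a Critical Lipschitz Cone}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\gamma>0$ and in every dimension, we determine the growth rate of solutions to $-\Delta u=u^{-\gamma}$ at the vertex of an arbitrary critical Lipschitz cone. For $C^{1,1}$ cones, Wu and Zhang found this rate up to multiplicative constants, with three different logarithmic factors for $\gamma<2$, $\gamma=2$ and $\gamma>2$.

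We prove that the quotient of a solution by the Wu--Zhang rate always has a limit, and we compute it from the first eigenfunction of the cross-section. The limit is finite in all $C^{1}$ cones, and in all Lipschitz cones when $\gamma\leq1$ or $\gamma\geq3$. For $1<\gamma<3$ it can be infinite: edges produce a whole interval of new logarithmic exponents, and we identify this interval. We also show that the solvability condition of Guo--Li--Zhang, which characterizes the slowest growth in smooth cones, is not necessary in Lipschitz cones.

The proof combines an exact identity for the first spherical mode of the solution with a blow-up at almost every point of the lateral boundary.
\end{abstract}

\noindent 2020 {\bf MSC.} 35B40, 35J75, 31B25

\section{Introduction}
\subsection{Motivation}
The Dirichlet problem for the singular Lane-Emden-Fowler equation $-\Delta u=u^{-\gamma}$ is well understood in smooth domains through the work of Crandall-Rabinowitz-Tartar \cite{CRT}, Lazer-McKenna \cite{LM} and Gui-Lin \cite{GL}. At a conical point, the scaling exponent $\frac{2}{1+\gamma}$ competes with the degree of the positive harmonic function of the cone. This paper concerns the case where the two coincide.

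\begin{defn}[Critical Lipschitz cones]
Let $n\geq2$, and let $\Sigma\subseteq\mathbb{S}^{n-1}$ be a connected open set with nonempty Lipschitz boundary. Put $\Co=\{r\theta:r>0,\ \theta\in\Sigma\}$. Let $\lambda_{\Sigma}$ and $E>0$ be the first Dirichlet eigenvalue and eigenfunction of $\Sigma$, normalized by $\int_{\Sigma}E^{2}=1$. The cone is called critical if
\[
\lambda_{\Sigma}=\phi(\phi+n-2),\qquad\phi:=\frac{2}{1+\gamma},
\]
that is, if $H(x)=|x|^{\phi}E(x/|x|)$ is harmonic in $\Co$.
\end{defn}

Throughout, $\Co$ is a critical Lipschitz cone, $\Gamma=\partial\Co$, $d(x)=dist(x,\Gamma)$ and $\Omega=\Co\cap B_{1}$. We study positive solutions $u\in C^{2}(\Omega)\cap C(\overline{\Omega})$ of
\begin{equation}\label{eq.main}
-\Delta u=f(x)u^{-\gamma}\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\Gamma\cap\overline{B_{1}},\qquad 0<\lambda\leq f\leq\Lambda.
\end{equation}
The symbol $\sim$ means comparability up to positive constants, see Appendix~\ref{app.notation}.

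For Lipschitz epigraphical cones, Guo-Li-Zhang \cite[Theorem 1.2]{GLZ25} proved that
\begin{equation}\label{eq.GLZ}
r^{\phi}\Big(\ln\frac1r\Big)^{\phi/2}\lesssim\sup_{\Omega\cap B_{r}}u\lesssim r^{\phi}\ln\frac1r .
\end{equation}
They also showed \cite[Theorem 1.3]{GLZ25} that the lower bound is the true rate if the problem
\begin{equation}\label{eq.solv}
-\Delta w=H^{-\gamma}\ \mbox{ in }\Omega,\qquad w=0\ \mbox{ on }\partial\Omega
\end{equation}
has a solution $w\in C(\overline{\Omega})$. Wu-Zhang \cite{WZ} closed the gap in \eqref{eq.GLZ} for $C^{1,1}$ epigraphical cones. Set
\[
\LL(t)=\begin{cases}
t^{\frac{1}{1+\gamma}},&\mbox{if }0<\gamma<2,\\
(t\ln t)^{\frac13},&\mbox{if }\gamma=2,\\
t^{\frac{\gamma-1}{\gamma+1}},&\mbox{if }\gamma>2.
\end{cases}
\]
For $\gamma>1$, their main estimate near the vertex can be written as
\begin{equation}\label{eq.WZ}
u(x)\sim\LL\Big(\ln\frac{1}{|x|}\Big)H(x)+d(x)^{\phi}.
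\end{equation}
They deduced that, in these cones, the solvability of \eqref{eq.solv} is also necessary for the slowest rate in \eqref{eq.GLZ}.

Two later papers are close to this subject. In planar domains with one corner and curved sides, Hu-Long-Tao-Wu-Zou \cite{HLTWZ} identify the harmonic profile of the solution at a critical corner, recover the orders in \eqref{eq.WZ}, and estimate the first and second derivatives. Guo-Li-Zhang \cite{GLZ26} classify the global solutions in Lipschitz epigraphical cones, extending the half-space results of Montoro-Muglia-Sciunzi \cite{MMSa,MMSb}. In particular, a critical cone carries no global solution.

Two questions remain in dimension $n\geq3$. Can \eqref{eq.WZ} be sharpened to an asymptotic equality? What is the growth rate when the cone is only Lipschitz, as in \eqref{eq.GLZ}? We answer both. Our proofs also cover $n=2$, but in view of \cite{HLTWZ} we claim no novelty there.

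\subsection{Main results}
Let $\psi$ be the positive solution of
\begin{equation}\label{eq.psi}
-\Delta_{\mathbb{S}^{n-1}}\psi=\psi^{-\gamma}\ \mbox{ in }\Sigma,\qquad\psi=0\ \mbox{ on }\partial\Sigma
\end{equation}
(see Lemma~\ref{lem.psi}), and define
\[
\Psi(x)=|x|^{\phi}\psi\Big(\frac{x}{|x|}\Big),\qquad
\Phi(s)=\int_{\Sigma}\frac{E}{(sE+\psi)^{\gamma}}\,d\theta\quad(s\geq0).
\]
The function $\Phi$ is finite, continuous and decreasing. Hence for each $t>0$ there is exactly one $A(t)>0$ with
\begin{equation}\label{eq.A}
A(t)=t\,\Phi(A(t)).
\end{equation}
Our first result closes the gap in \eqref{eq.GLZ} for every Lipschitz cone.

\begin{theorem}\label{thm.general}
Let $\gamma>0$ and let $u$ solve \eqref{eq.main}. There is $r_{0}=r_{0}(u)>0$ such that
\[
u(x)\sim A\Big(\ln\frac{1}{|x|}\Big)H(x)+\Psi(x)\quad\mbox{in }\Omega\cap B_{r_{0}},
\]
with constants depending only on $(\Sigma,\gamma,\lambda,\Lambda)$. In particular, $\sup_{\Omega\cap B_{r}}u\sim r^{\phi}A(\ln\frac1r)$ for small $r$.
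\end{theorem}

We next give the exact leading term. The inner normal derivative $k=\partial_{\nu}H$ exists and is positive almost everywhere on $\partial\Sigma$ (Lemma~\ref{lem.k}). Put $\beta=n-2+2\phi$ and
\[
I=\int_{\Sigma}E^{1-\gamma}\,d\theta,\qquad J=\int_{\partial\Sigma}k^{\frac{\gamma-3}{\gamma-1}}\,d\mathcal{H}^{n-2}\quad(\gamma\geq2).
\]
For $\gamma>2$, with $\mathrm{B}$ denoting Euler's Beta function, put
\[
b_{\gamma}=\frac12\Big(\frac{2}{\gamma-1}\Big)^{\frac{1}{\gamma-1}}\mathrm{B}\Big(\frac{\gamma-2}{\gamma-1},\frac{\gamma+1}{2(\gamma-1)}\Big).
\]
Finally, define $\KK\in(0,\infty]$ by
\[
\KK=\begin{cases}
\Big(\dfrac{1+\gamma}{\beta}\,I\Big)^{\frac{1}{1+\gamma}},&\mbox{if }0<\gamma<2,\\[3mm]
\Big(\dfrac{3}{\beta}\,J\Big)^{\frac13},&\mbox{if }\gamma=2,\\[3mm]
\Big(\dfrac{(\gamma+1)b_{\gamma}}{(\gamma-1)\beta}\,J\Big)^{\frac{\gamma-1}{\gamma+1}},&\mbox{if }\gamma>2.
\end{cases}
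\]

\begin{theorem}\label{thm.exact}
Let $\gamma>0$, and let $\Co$ be any critical Lipschitz cone.
\begin{itemize}
\item[(1)] If $u$ solves \eqref{eq.main} and $f(x)\to1$ as $x\to0$, then
\[
\lim_{r\to0}\frac{u(r\theta)}{r^{\phi}\LL(\ln\frac1r)}=\KK E(\theta)\quad\mbox{for every }\theta\in\Sigma.
\]
The convergence is uniform when $\KK<\infty$.
\item[(2)] If $\KK<\infty$, then $A(t)\sim\LL(t)$ for large $t$. Otherwise $A(t)/\LL(t)\to\infty$.
\item[(3)] We have $\KK<\infty$ if $\gamma\leq1$, or if $\gamma\geq3$, or if $\partial\Sigma$ is of class $C^{1}$.
\item[(4)] If $1<\gamma<3$, then $A(t)=o(t^{1/2})$.
\end{itemize}
\end{theorem}

\begin{exmp}
For $\gamma=3$ we have $b_{3}=1$, and the constant depends only on the perimeter of $\Sigma$. In every critical Lipschitz cone, as $r\to0$,
\[
\frac{u(r\theta)^{2}}{r\ln\frac1r}\longrightarrow\frac{2\,\mathcal{H}^{n-2}(\partial\Sigma)}{n-1}\,E(\theta)^{2}.
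\]
\end{exmp}

In a $C^{1}$ cone, the relative error can be made small all the way to the lateral boundary. For $\gamma>1$ and $\mu\geq0$, let $V_{\mu}$ be the one-dimensional solution given by
\begin{equation}\label{eq.V}
\int_{0}^{V_{\mu}(s)}\Big(\mu^{2}+\frac{2}{\gamma-1}z^{1-\gamma}\Big)^{-\frac12}dz=s,\qquad s\geq0.
\end{equation}

\begin{theorem}\label{thm.profile}
Let $\gamma>1$ and $\partial\Sigma\in C^{1}$. If $u$ solves \eqref{eq.main} and $f(x)\to1$ as $x\to0$, then
\[
\lim_{\Omega\ni x\to0}\frac{u(x)}{V_{\mu(x)}(d(x))}=1,\qquad\mbox{where }\ \mu(x)=\KK\,\LL\Big(\ln\frac{1}{|x|}\Big)\frac{H(x)}{d(x)}.
\]
\end{theorem}

\begin{remark}
Since $V_{\mu}(s)\sim\mu s+s^{\phi}$, Theorem~\ref{thm.profile} turns \eqref{eq.WZ} into an asymptotic equality. It also lowers the regularity from $C^{1,1}$ to $C^{1}$, and the cone need not be an epigraph.
\end{remark}

For $1<\gamma<3$, a single sharp edge changes the growth along every interior ray.

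\begin{theorem}\label{thm.edge}
Let $n=3$ and $1<\gamma<3$. Suppose that $\partial\Sigma$ consists of finitely many circular arcs meeting at interior angles in $(0,2\pi)\setminus\{\pi\}$, as happens for polyhedral cones. Let $\omega$ be the smallest angle, and put $\omega_{*}=\frac{\pi}{2}\min\{\gamma-1,3-\gamma\}$. Then, for large $t$,
\[
A(t)\sim\begin{cases}
\LL(t),&\mbox{if }\omega>\omega_{*},\\
\LL(t\ln t),&\mbox{if }\omega=\omega_{*},\\
t^{\frac12-\frac{\omega}{(1+\gamma)\pi}},&\mbox{if }\omega<\omega_{*}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm.examples}
Let $n\geq3$.
\begin{itemize}
\item[(1)] If $1<\gamma<3$ and $\frac{\max\{1,\gamma-1\}}{1+\gamma}<\kappa<\frac12$, there is a critical Lipschitz epigraphical cone with $A(t)\sim t^{\kappa}$.
\item[(2)] If $1<\gamma<2$, there is a critical Lipschitz epigraphical cone with $A(t)\sim t^{\phi/2}$ for which \eqref{eq.solv} has no continuous solution.
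\end{itemize}
\end{theorem}

\begin{remark}
Thus, for $n\geq3$, the Wu--Zhang rate holds in all critical Lipschitz cones if and only if $\gamma\notin(1,3)$, and the exponent $\frac12$ in Theorem~\ref{thm.exact} (4) is optimal. By Theorem~\ref{thm.exact} (2), the slowest rate in \eqref{eq.GLZ} occurs if and only if $\gamma<2$ and $\int_{\Sigma}E^{1-\gamma}<\infty$. This criterion replaces \eqref{eq.solv}. When $\KK=\infty$, we determine the rate only up to constants.
\end{remark}

\subsection{Key ideas}
The discrete recursion in \cite{WZ} is built on two-sided Green function bounds, so it cannot detect the leading constant. We follow instead the projection $a(t)$ of the rescaled solution onto $E$. This is a classical way to find logarithmic corrections, see for example \cite{BPV}, and it is also used in \cite{HLTWZ}. It gives the exact formula \eqref{eq.flux} for $a'(t)$.

To evaluate this formula, we trap $u$ between its harmonic replacement and the sum of that replacement and a fixed super-solution. Comparisons of this form appear in \cite{GLZ26,HLTWZ}. A critical cone has no global solution that could serve as the super-solution, so we use $\psi$, one annulus at a time.

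For $\gamma\geq2$, the integral giving $a'(t)$ concentrates in a thin layer along $\Gamma$. The role of this layer and of the solutions $V_{\mu}$ was discovered in \cite{WZ}, using interior and exterior tangent balls. Our main task is to compute the limit of the integral when no such balls exist. We blow up at almost every point of $\Gamma$, and then dominate the contributions of these points by means of Dahlberg's theorem on harmonic measure.

Section~\ref{sec.annuli} contains the estimates in annuli, and Section~\ref{sec.layer} treats the boundary layer. In Section~\ref{sec.ode} we derive the limiting equation for $a(t)$. The main results are proved in Section~\ref{sec.proofs}. Conventions and quoted results are collected in Appendices~\ref{app.notation} and~\ref{app.facts}.

\section{Estimates of \texorpdfstring{$u(x)$}{u(x)} in annuli}\label{sec.annuli}
In this section $\gamma>0$ is arbitrary and $u$ solves \eqref{eq.main}. We write
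\[
\langle w\rangle=\int_{\Sigma}wE\,d\theta,\qquad u_{t}(x)=e^{\phi t}u(e^{-t}x),\qquad f_{t}(x)=f(e^{-t}x),\qquad a(t)=\langle u_{t}\rangle,
\]
and $\mathbb{A}=\Co\cap\{\frac12<|x|<2\}$. Since $\gamma\phi=2-\phi$, we have $-\Delta u_{t}=f_{t}u_{t}^{-\gamma}$. Also,
\begin{equation}\label{eq.shift}
u_{t}(e^{-s}\theta)=e^{-\phi s}u_{t+s}(\theta).
\end{equation}

\subsection{Harmonic replacement}
To avoid integrating by parts on $\partial\Sigma$, we use the following test functions. Fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$, and set $E_{\eps}=\eps\Theta(E/\eps)\in C_{c}^{\infty}(\Sigma)$. Then $0\leq E_{\eps}\leq E$, $E_{\eps}\to E$ uniformly, and
\begin{equation}\label{eq.cutoff}
-\Delta_{\mathbb{S}^{n-1}}E_{\eps}=\lambda_{\Sigma}\Theta'(E/\eps)E-m_{\eps},\qquad m_{\eps}=\eps^{-1}\Theta''(E/\eps)|\nabla E|^{2}\geq0.
\end{equation}
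The function $m_{\eps}$ is supported in $\{E\leq2\eps\}$. Integrating \eqref{eq.cutoff} gives $\int_{\Sigma}m_{\eps}\leq\lambda_{\Sigma}\int_{\Sigma}E$.

\begin{lemma}[The function $\psi$]\label{lem.psi}
Problem \eqref{eq.psi} has a unique positive solution $\psi\in C^{\infty}(\Sigma)\cap C(\overline{\Sigma})$. Moreover, $\Psi\gtrsim d^{\phi}$, $-\Delta\Psi\leq\Psi^{-\gamma}$, and $\langle\psi^{-\gamma}\rangle<\infty$.
\end{lemma}
\begin{proof}
For $\eps>0$, the equation $-\Delta_{\mathbb{S}^{n-1}}w=(w_{+}+\eps)^{-\gamma}$ has a bounded nonincreasing nonlinearity. It therefore has a positive solution $w_{\eps}\in C(\overline{\Sigma})$ with zero boundary values. As in \cite{CRT}, comparison gives $w_{\eps}\leq w_{\eps'}$ and $w_{\eps'}+\eps'\leq w_{\eps}+\eps$ for $\eps'<\eps$. Hence $w_{\eps}$ converges uniformly to a solution $\psi$. Uniqueness follows from comparison.

From now on we extend $\psi$ to $\Co$ as a homogeneous function of degree zero, so that
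\begin{equation}\label{eq.psi0}
-\Delta\psi=|x|^{-2}\psi^{-\gamma}.
\end{equation}
Lemma~\ref{lem.compare} (2), applied in $B_{d(\theta)/2}(\theta)$, gives $\psi(\theta)\gtrsim d(\theta)^{\phi}$ on $\Sigma$. Thus $\Psi\gtrsim d^{\phi}$. A direct computation gives $-\Delta\Psi=\Psi^{-\gamma}-\lambda_{\Sigma}|x|^{-2}\Psi$. Finally, \eqref{eq.cutoff} gives $\int_{\Sigma}\psi^{-\gamma}E_{\eps}\leq\lambda_{\Sigma}\langle\psi\rangle$, and we apply Fatou's lemma.
\end{proof}

The same approximation works in $\Omega$, which satisfies an exterior cone condition. So \eqref{eq.main} with $f\equiv1$ always has a solution.

\begin{lemma}\label{lem.replacement}
For $t\geq1$, let $h_{t}$ be the harmonic function in $\mathbb{A}$ that equals $u_{t}$ on $\partial\mathbb{A}$. With $M=(4\Lambda)^{\frac{1}{1+\gamma}}$, we have
\begin{equation}\label{eq.replace}
h_{t}\leq u_{t}\leq h_{t}+M\psi\quad\mbox{in }\mathbb{A},
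\end{equation}
and
\begin{equation}\label{eq.rough}
c\psi\leq u_{t}\leq Ca(t)E+M\psi\quad\mbox{on }\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
Since $u_{t}$ is super-harmonic, $h_{t}\leq u_{t}$. By \eqref{eq.psi0},
\[
-\Delta(h_{t}+M\psi)\geq\tfrac{M}{4}\psi^{-\gamma}=\Lambda(M\psi)^{-\gamma}\geq f_{t}(h_{t}+M\psi)^{-\gamma},
\]
so comparison proves \eqref{eq.replace}. By \eqref{eq.BHP}, $h_{t}\leq C\langle h_{t}\rangle E\leq Ca(t)E$ on $\Sigma$. This gives the upper bound in \eqref{eq.rough}.

For the lower bound, let $\chi=(|x|-\frac12)(2-|x|)$, so that $0<\chi<1$ in $\mathbb{A}$. As $\psi$ is bounded,
\[
-\Delta(\chi\psi)=\chi|x|^{-2}\psi^{-\gamma}-\psi\Delta\chi\leq C\psi^{-\gamma}\leq C(\chi\psi)^{-\gamma}.
\]
A small multiple of $\chi\psi$ is therefore a sub-solution vanishing on $\partial\mathbb{A}$, and so it lies below $u_{t}$.
\end{proof}

\subsection{The first spherical mode}
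\begin{lemma}[An exact identity]\label{lem.flux}
Let $F(t)=\langle f_{t}u_{t}^{-\gamma}\rangle$. For $t>1$,
\begin{equation}\label{eq.flux}
a'(t)=\int_{0}^{\infty}e^{-\beta s}F(t+s)\,ds=\int_{\Omega}f_{t}Hu_{t}^{-\gamma}\,dx.
\end{equation}
As $t\to\infty$, $a(t)$ increases to infinity, and $a(t+s)/a(t)\to1$ locally uniformly in $s\in\mathbb{R}$.
\end{lemma}
\begin{proof}
By \eqref{eq.rough} and $\langle\psi^{-\gamma}\rangle<\infty$, the function $F$ is bounded and continuous on $[1,\infty)$. The function $v(t,\theta)=u_{t}(\theta)$ satisfies
\[
-\partial_{t}^{2}v+\beta\partial_{t}v-(\Delta_{\mathbb{S}^{n-1}}+\lambda_{\Sigma})v=f_{t}v^{-\gamma}.
\]
Multiply by $E_{\eps}$ and integrate over $\Sigma$. Since $v$ is continuous and vanishes on $\partial\Sigma$, \eqref{eq.cutoff} shows that $\int_{\Sigma}v(\Delta_{\mathbb{S}^{n-1}}+\lambda_{\Sigma})E_{\eps}\to0$ locally uniformly in $t$. Hence $-a''+\beta a'=F$ in the sense of distributions, and therefore classically.

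It follows that $a'(t)$ differs from the first integral in \eqref{eq.flux} by a multiple of $e^{\beta t}$. This multiple is zero, because $a(t)=O(e^{\phi t})$ and $\beta>\phi$. The second equality in \eqref{eq.flux} follows from \eqref{eq.shift} in polar coordinates, since $n+\phi-\gamma\phi=\beta$.

In particular $0<a'\leq C$. If $a$ were bounded, \eqref{eq.rough} would bound $F$, and hence $a'$, from below by a positive constant, which is absurd. So $a\to\infty$. The last assertion follows since $a'$ is bounded.
\end{proof}

\begin{lemma}[Sharp estimate in annuli]\label{lem.sandwich}
For each $R>1$, as $t\to\infty$,
\begin{equation}\label{eq.sandwich}
\max\{(1-o(1))a(t)H,\ c\Psi\}\leq u_{t}\leq(1+o(1))a(t)H+M\Psi
\end{equation}
in $\Co\cap\{R^{-1}\leq|x|\leq R\}$, where $o(1)$ is uniform in $x$.
\end{lemma}
\begin{proof}
Let $t_{j}\to\infty$ and $w_{j}=u_{t_{j}}/a(t_{j})$. By \eqref{eq.shift}, \eqref{eq.rough} and Lemma~\ref{lem.flux}, on each fixed annulus and for large $j$,
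\[
0\leq w_{j}\leq CH+\frac{M\Psi}{a(t_{j})},\qquad|\Delta w_{j}|\leq\frac{C\Psi^{-\gamma}}{a(t_{j})},
\]
with $C$ independent of the annulus. By interior estimates, a subsequence converges locally uniformly in $\Co$ to a harmonic function $w$ with $0\leq w\leq CH$. The first bound makes the convergence uniform up to $\Gamma$ on each annulus. By \eqref{eq.shift} and Lemma~\ref{lem.flux},
\[
\langle r^{-\phi}w(r\,\cdot)\rangle=1\quad\mbox{for all }r>0.
\]
Let $m=\inf w/H$, so that $m\leq1$. Applying \eqref{eq.BHP} to $r^{-\phi}(w-mH)(r\,\cdot)$ for every $r$, we get $w-mH\geq c(1-m)H$. This forces $m=1$, and the normalization then gives $w=H$.

Thus $u_{t}/a(t)\to H$ uniformly on $\overline{\mathbb{A}}$. The harmonic function $h_{t}/a(t)-H$ has boundary values that vanish on $\Gamma$ and tend to zero uniformly. We apply \eqref{eq.BHP} to the harmonic extensions of their positive and negative parts, and obtain $|h_{t}/a(t)-E|\leq o(1)E$ on $\Sigma$. With Lemma~\ref{lem.replacement}, this proves \eqref{eq.sandwich} on $\Sigma$. It extends to the annulus by \eqref{eq.shift} and Lemma~\ref{lem.flux}.
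\end{proof}

\begin{cor}\label{cor.aA}
For large $t$, we have $u_{t}\sim a(t)E+\psi$ on $\Sigma$, $a'(t)\sim\Phi(a(t))$, and $a(t)\sim A(t)$.
\end{cor}
\begin{proof}
The first assertion follows from \eqref{eq.sandwich}, and it gives $F\sim\Phi(a)$. Note that $\Phi(s)$ decreases while $s^{\gamma}\Phi(s)$ increases. Since $a$ is increasing and $a(t+1)\leq2a(t)$ for large $t$, \eqref{eq.flux} gives $a'\sim\Phi(a)$. Integrating, and using the same two monotonicity properties, we get
\[
t\sim\int_{0}^{a(t)}\frac{ds}{\Phi(s)}\sim\frac{a(t)}{\Phi(a(t))}\quad\mbox{for large }t.
\]
The function $T(s)=s/\Phi(s)$ satisfies $T(Ns)\geq NT(s)$ for $N\geq1$, and $T(A(t))=t$. Hence $a\sim A$.
\end{proof}

\section{Sharp estimates near the lateral boundary}\label{sec.layer}
In this section $\gamma>1$, so $0<\phi<1$.

\subsection{One-dimensional solutions}
By \eqref{eq.V}, $-V_{\mu}''=V_{\mu}^{-\gamma}$, $V_{\mu}(0)=0$ and $V_{\mu}'(\infty)=\mu$. The function $V_{0}$ is a multiple of $s^{\phi}$, and $V_{\mu}(s)$ is continuous and increasing in $\mu$. From $V_{\mu}\geq V_{0}$ we get $\mu\leq V_{\mu}'\leq\mu+V_{0}'$. Together with scaling, this gives
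\begin{equation}\label{eq.Vbounds}
\max\{\mu s,V_{0}(s)\}\leq V_{\mu}(s)\leq\mu s+V_{0}(s),\qquad V_{\mu}(s)=s^{\phi}V_{\mu s^{1-\phi}}(1).
\end{equation}

\begin{lemma}\label{lem.moment}
If $\gamma>2$ and $\mu>0$, then $\int_{0}^{\infty}sV_{\mu}(s)^{-\gamma}ds=b_{\gamma}\mu^{-\frac{2}{\gamma-1}}$.
\end{lemma}
\begin{proof}
By Tonelli's theorem the integral equals $\int_{0}^{\infty}(V_{\mu}'-\mu)\,ds$. Put $z=V_{\mu}(s)$ and $\tau=\frac{2}{(\gamma-1)\mu^{2}}z^{1-\gamma}$. After an integration by parts, the integral becomes
\[
\int_{0}^{\infty}\big(1-(1+\tau)^{-\frac12}\big)dz=\frac12\Big(\frac{2}{(\gamma-1)\mu^{2}}\Big)^{\frac{1}{\gamma-1}}\int_{0}^{\infty}\tau^{-\frac{1}{\gamma-1}}(1+\tau)^{-\frac32}d\tau.
\]
The last integral is the Beta function in the definition of $b_{\gamma}$.
\end{proof}

\subsection{Blow-up at flat points}
\begin{defn}
Let $\xi_{j}\in\Gamma$ converge to a point other than the origin, and let $\nu_{j}\to\nu$ be unit vectors. We call $(\xi_{j},\nu_{j})$ a flat sequence if for every $\eps>0$ there is $\rho>0$ such that, for all large $j$,
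\[
\{z\in B_{\rho}:z\cdot\nu_{j}>\eps|z|\}\subseteq(\Co-\xi_{j})\cap B_{\rho}\subseteq\{z:z\cdot\nu_{j}>-\eps|z|\}.
\]
We write $\mathbb{H}=\{z:z\cdot\nu>0\}$.
\end{defn}
We need two examples, in both of which $\nu_{j}$ is the inner normal. The first is a constant sequence at a point where the Lipschitz graph $\Gamma$ is differentiable. The second is any sequence converging in $\Gamma\setminus\{0\}$, when $\partial\Sigma\in C^{1}$.

\begin{lemma}\label{lem.flat}
Let $(\xi_{j},\nu_{j})$ be a flat sequence and let $\ell_{j}\to0^{+}$.
\begin{itemize}
\item[(1)] For small $|z|$ and large $j$, $\Psi(\xi_{j}+z)\leq C|z|^{\phi}$, with $C$ independent of $j$. Moreover, for some $C_{0}=C_{0}(\gamma)$,
\[
\limsup_{j\to\infty}\ell_{j}^{-\phi}\Psi(\xi_{j}+\ell_{j}z)\leq C_{0}(z\cdot\nu)^{\phi}\quad\mbox{for }z\in\mathbb{H}.
\]
\item[(2)] $H(\xi_{j}+\ell_{j}z)/H(\xi_{j}+\ell_{j}\nu_{j})\to z\cdot\nu$ locally uniformly in $\mathbb{H}$.
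\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $g(z)=z\cdot\nu_{j}+2\eps|z|$ and $\kappa\in\{\phi,\frac{1+\phi}{2}\}$. We have $|\nabla g|\geq1-2\eps$ and $g\Delta g\leq2\eps(1+2\eps)(n-1)$. So, for small $\eps$,
\begin{equation}\label{eq.barrier}
-\Delta g^{\kappa}=\kappa g^{\kappa-2}\big((1-\kappa)|\nabla g|^{2}-g\Delta g\big)\geq\tfrac{\kappa(1-\kappa)}{2}g^{\kappa-2}\quad\mbox{in }\{g>0\}.
\end{equation}
Let $C_{0}^{1+\gamma}=\frac{2}{\phi(1-\phi)}$. Then $C_{0}g^{\phi}+Ng^{\frac{1+\phi}{2}}$ is a super-solution of $-\Delta w=w^{-\gamma}$ for every $N\geq0$.

On the closure of $(\Co-\xi_{j})\cap B_{\rho}$ we have $g\geq\eps|z|$. We can therefore choose $N$, depending on $\eps$ but not on $j$, so that this super-solution dominates $\Psi(\xi_{j}+z)$ on the boundary of that set. Since $\Psi$ is a sub-solution,
\[
\Psi(\xi_{j}+z)\leq C_{0}g(z)^{\phi}+Ng(z)^{\frac{1+\phi}{2}}\quad\mbox{in }(\Co-\xi_{j})\cap B_{\rho}.
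\]
This gives the first bound. For the second, replace $z$ by $\ell_{j}z$, let $j\to\infty$, and then let $\eps\to0$.

(2) Extend the quotients by zero outside the rescaled cones. By Harnack's inequality and Lemma~\ref{lem.BHP} (1), they are locally bounded and equicontinuous in $\mathbb{R}^{n}$. Any limit is continuous, nonnegative, harmonic in $\mathbb{H}$, zero outside $\mathbb{H}$, and equal to $1$ at $\nu$. It is therefore $(z\cdot\nu)_{+}$.
\end{proof}

\begin{lemma}[The boundary layer]\label{lem.layer}
Assume that $f(x)\to1$ as $x\to0$. Let $(\xi_{j},\nu_{j})$ be a flat sequence, let $\ell_{j}\to0^{+}$ and $t_{j}\to\infty$, and suppose that
\[
a(t_{j})\,\ell_{j}^{-\phi}H(\xi_{j}+\ell_{j}\nu_{j})\to\mu\in[0,\infty).
\]
Then $W_{j}(z):=\ell_{j}^{-\phi}u_{t_{j}}(\xi_{j}+\ell_{j}z)$ converges to $V_{\mu}(z\cdot\nu)$ locally uniformly in $\mathbb{H}$.
\end{lemma}
\begin{proof}
By \eqref{eq.sandwich}, Lemma~\ref{lem.flat} and $\Psi\gtrsim d^{\phi}$, the functions $W_{j}$ are bounded above and away from zero on compact subsets of $\mathbb{H}$. By interior estimates, every subsequence has a further subsequence converging locally uniformly to a positive solution $W$ of $-\Delta W=W^{-\gamma}$. The same inequalities give
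\[
\mu\,z\cdot\nu\leq W(z)\leq\mu\,z\cdot\nu+MC_{0}(z\cdot\nu)^{\phi}.
\]
Let $Z(z)=|W(z)-V_{\mu}(z\cdot\nu)|$. It is sub-harmonic, because $s^{-\gamma}$ is decreasing. By \eqref{eq.Vbounds}, $Z\leq C(z\cdot\nu)^{\phi}$. The maximum principle for bounded sub-harmonic functions in the slab $\{0<z\cdot\nu<R\}$ gives $Z\leq CR^{\phi-1}z\cdot\nu$ there. Letting $R\to\infty$, we get $Z=0$.
\end{proof}

\subsection{The normal derivative of \texorpdfstring{$H$}{H}}
Let $\sigma$ be the surface measure on $\Gamma$. Near each point of $\Gamma\setminus\{0\}$, the cone coincides with a \emph{boundary cylinder}
\[
\{\xi+ye:\ \xi\in S,\ 0<y<\rho\}.
\]
Here $e$ is a unit vector, $\rho<1$, and $S$ is a small open piece of $\Gamma$ that is a Lipschitz graph in the direction $e$. In the cylinder, $d(\xi+ye)\sim y$, $e\cdot\nu\sim1$ and $dx=(e\cdot\nu)\,d\sigma(\xi)\,dy$. We set
\[
k_{*}(\xi)=\inf_{0<y<\rho}\frac{H(\xi+ye)}{y},\qquad k^{*}(\xi)=\sup_{0<y<\rho}\frac{H(\xi+ye)}{y}.
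\]

\begin{lemma}\label{lem.k}
The limit $k(\xi)=\lim_{y\to0^{+}}H(\xi+y\nu)/y$ exists in $(0,\infty)$ almost everywhere on $\Gamma$ and on $\partial\Sigma$. Moreover:
\begin{itemize}
\item[(1)] $k\in L^{2}(\partial\Sigma)$, and $k^{-\delta}\in L^{1}(\partial\Sigma)$ for some $\delta\in(0,1)$. If $\partial\Sigma\in C^{1}$, then $k^{-q}\in L^{1}(\partial\Sigma)$ for all $q>0$.
\item[(2)] In every sufficiently small boundary cylinder, $k^{*}\in L^{2}(S)$. If $q>0$ and $k^{-q}\in L^{1}(\partial\Sigma)$, then $k_{*}^{-q}\in L^{1}(S)$.
\item[(3)] For almost every $\xi\in S$, $H(\xi+ye)/y\to k(\xi)\,e\cdot\nu$ as $y\to0$, and $0<k_{*}(\xi)\leq k^{*}(\xi)<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n=2$ the function $H$ is explicit, so let $n\geq3$. Fix a point of $\Gamma\setminus\{0\}$. Choose a bounded Lipschitz domain $D$ that coincides with $\Co$ near this point, and that is $C^{1}$ if $\partial\Sigma$ is. Let $G$ and $P$ be as in Lemma~\ref{lem.Dahlberg}.

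By Lemma~\ref{lem.BHP} (2), $H/G$ is positive and continuous up to the boundary near the point. Hence $k=(H/G)P$ there. The function $k$ is homogeneous of degree $\phi-1$, and $d\sigma=r^{n-2}dr\,d\mathcal{H}^{n-2}$. So the existence of $k$ and part (1) follow from Lemma~\ref{lem.Dahlberg} (1) and (3).

By Lemma~\ref{lem.Dahlberg} (2),
\[
\frac{H(\xi+ye)}{y}\sim\frac{1}{\sigma(\Gamma\cap B_{y}(\xi))}\int_{\Gamma\cap B_{y}(\xi)}k\,d\sigma.
\]
Let $\mathcal{M}$ be the Hardy-Littlewood maximal operator on $\Gamma$, restricted to radii less than $\rho$. Then $k^{*}\lesssim\mathcal{M}k$. By Jensen's inequality, $k_{*}^{-q}\lesssim(\mathcal{M}(k^{-q/2}))^{2}$; this is the usual bound for the minimal operator, see \cite{CN}. Part (2) follows from the $L^{2}$ boundedness of $\mathcal{M}$.

Part (3) follows from Rademacher's theorem, Lemma~\ref{lem.flat} (2), and parts (1) and (2).
\end{proof}

\section{Derivation of a limiting differential equation}\label{sec.ode}
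\begin{lemma}[The limiting equation]\label{lem.ode}
Assume that $f(x)\to1$ as $x\to0$. As $t\to\infty$, the following limits hold in $(0,\infty]$:
\[
\begin{cases}
a^{\gamma}a'\to I/\beta,&\mbox{if }0<\gamma<2,\\
a^{2}a'/\ln a\to3J/\beta,&\mbox{if }\gamma=2,\\
a^{\frac{2}{\gamma-1}}a'\to b_{\gamma}J/\beta,&\mbox{if }\gamma>2.
\end{cases}
\]
\end{lemma}

\subsection{Case \texorpdfstring{$\gamma<2$}{gamma<2}}
We have $a^{\gamma}F=\int_{\Sigma}f_{t}E\,(u_{t}/a)^{-\gamma}d\theta$. By \eqref{eq.sandwich}, the integrand tends to $E^{1-\gamma}$ pointwise, and it is at most $CE^{1-\gamma}$. Hence $a^{\gamma}F\to I$, by dominated convergence if $I<\infty$ and by Fatou's lemma otherwise. By \eqref{eq.flux},
\[
a(t)^{\gamma}a'(t)=\int_{0}^{\infty}e^{-\beta s}\Big(\frac{a(t)}{a(t+s)}\Big)^{\gamma}(a^{\gamma}F)(t+s)\,ds.
\]
The quotient $a(t)/a(t+s)$ is at most $1$ and tends to $1$. The same two convergence theorems give $a^{\gamma}a'\to I/\beta$.

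\subsection{Case \texorpdfstring{$\gamma\geq2$}{gamma>=2}}
Set $p=\frac{\gamma-3}{\gamma-1}$ and $b_{2}=3$. Define the thickness $\ell$ of the layer and a normalizing factor $m$ by
\[
\ell=a(t)^{-\frac{1}{1-\phi}},\qquad m=\begin{cases}\ell^{\phi}\ln a(t),&\mbox{if }\gamma=2,\\ \ell^{\phi},&\mbox{if }\gamma>2.\end{cases}
\]
Note that $a\ell=\ell^{\phi}=a^{-\frac{2}{\gamma-1}}$. We must show that $a'/m\to b_{\gamma}J/\beta$.

Let $0\leq\zeta\in C_{c}(\mathbb{R}^{n}\setminus\{0\})$. We claim that, if $J<\infty$, then
\begin{equation}\label{eq.claim}
\lim_{t\to\infty}\frac1m\int_{\Co}\zeta Hu_{t}^{-\gamma}dx=b_{\gamma}\int_{\Gamma}\zeta k^{p}\,d\sigma.
\end{equation}
We also claim that the lower limit of the left side is always at least the right side.

If $\zeta$ is supported away from $\Gamma$, the integral on the left is $O(a^{-\gamma})=o(m)$. By a partition of unity, we may thus assume that $\zeta|_{\Co}$ vanishes outside one small boundary cylinder. Then
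\[
\frac1m\int_{\Co}\zeta Hu_{t}^{-\gamma}dx=\int_{S}Q_{t}(\xi)\,(e\cdot\nu)\,d\sigma(\xi),\qquad Q_{t}(\xi):=\frac1m\int_{0}^{\rho}(\zeta Hu_{t}^{-\gamma})(\xi+ye)\,dy.
\]
Put $\eta_{t}(s)=H(\xi+\ell se)/\ell$ and $W_{t}(s)=\ell^{-\phi}u_{t}(\xi+\ell se)$. Since $2-\gamma\phi=\phi$,
\begin{equation}\label{eq.Q}
Q_{t}(\xi)=\frac{\ell^{\phi}}{m}\int_{0}^{\rho/\ell}\zeta(\xi+\ell se)\,\eta_{t}(s)W_{t}(s)^{-\gamma}\,ds.
\end{equation}
We have $k_{*}s\leq\eta_{t}\leq k^{*}s$. By \eqref{eq.sandwich} and $\Psi\gtrsim d^{\phi}$, also $W_{t}\gtrsim\eta_{t}+s^{\phi}$. Therefore, for large $t$ and uniformly in $\xi$,
\begin{equation}\label{eq.dom}
\eta_{t}W_{t}^{-\gamma}\lesssim\begin{cases}k^{*}(\xi)\,s^{\phi-1},&\mbox{if }0<s\leq1,\\ (k_{*}(\xi)s+s^{\phi})^{1-\gamma},&\mbox{if }1\leq s<\rho/\ell.\end{cases}
\end{equation}

In Steps 1 and 2 we fix a point $\xi\in S$ at which $\Gamma$ is differentiable and Lemma~\ref{lem.k} (3) holds, and we prove that
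\begin{equation}\label{eq.Qlimit}
Q_{t}(\xi)\to\frac{b_{\gamma}\zeta(\xi)k(\xi)^{p}}{e\cdot\nu}.
\end{equation}

\begin{itemize}
\item Step 1: The pointwise limit for $\gamma>2$.

We have $a\ell^{-\phi}H(\xi+\ell\nu)=H(\xi+\ell\nu)/\ell\to k=k(\xi)$. By Lemma~\ref{lem.layer}, $W_{t}(s)\to V_{k}(s\,e\cdot\nu)$ for each $s>0$. Also $\eta_{t}(s)\to ks\,e\cdot\nu$. Since $\gamma>2$, the majorant in \eqref{eq.dom} is integrable on $(0,\infty)$. Hence
\[
Q_{t}(\xi)\to\frac{\zeta(\xi)k}{e\cdot\nu}\int_{0}^{\infty}sV_{k}(s)^{-\gamma}ds.
\]
By Lemma~\ref{lem.moment}, this is \eqref{eq.Qlimit}.

\item Step 2: The pointwise limit for $\gamma=2$.

Here $\ell=a^{-3}$ and $p=-1$. By \eqref{eq.dom}, the range $y<\ell$ contributes $O(k^{*}(\xi)/\ln a)$ to $Q_{t}(\xi)$. In the remaining range we substitute $y=\ell^{\tau}$, and find the contribution
\[
3\int_{\ln\rho/\ln\ell}^{1}\zeta\cdot\frac{y}{H}\cdot\Big(\frac{aH}{u_{t}}\Big)^{2}d\tau,
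\]
where the functions are evaluated at $\xi+ye$. By \eqref{eq.sandwich}, the integrand is at most $C/k_{*}(\xi)$. For fixed $\tau\in(0,1)$ we have $y\to0$, and Lemma~\ref{lem.flat} (1) gives
\[
\frac{\Psi}{aH}\leq C(\xi)\frac{y^{-1/3}}{a}=C(\xi)\,\ell^{\frac{1-\tau}{3}}\to0.
\]
So $aH/u_{t}\to1$ by \eqref{eq.sandwich}, and the integrand tends to $\zeta(\xi)/(k(\xi)\,e\cdot\nu)$. Bounded convergence proves \eqref{eq.Qlimit}.

\item Step 3: Integration along the boundary.

Fatou's lemma and \eqref{eq.Qlimit} give the claim about the lower limit. Now let $J<\infty$. From \eqref{eq.Q} and \eqref{eq.dom} we obtain
\[
Q_{t}\lesssim k^{*}+\begin{cases}
k_{*}^{p},&\mbox{if }2\leq\gamma<3,\\
k_{*}^{-\delta},&\mbox{if }\gamma=3,\\
1,&\mbox{if }\gamma>3,
\end{cases}
\]
with $\delta$ from Lemma~\ref{lem.k}. Indeed, the range $s\leq1$ gives the term $k^{*}$, and the range $s\geq1$ is handled as follows.
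\begin{itemize}
\item If $\gamma=2$, then $\int_{1}^{\rho/\ell}(k_{*}s)^{-1}ds\leq3k_{*}^{-1}\ln a$.
\item If $2<\gamma<3$, then $\int_{0}^{\infty}(k_{*}s+s^{\phi})^{1-\gamma}ds=Ck_{*}^{p}$ by scaling, with $C<\infty$.
\item If $\gamma=3$, then $(k_{*}s+s^{1/2})^{-2}\leq k_{*}^{-\delta}s^{-1-\delta/2}$.
\item If $\gamma>3$, then $s^{\phi(1-\gamma)}$ is integrable on $(1,\infty)$.
\end{itemize}
By Lemma~\ref{lem.k}, the majorant of $Q_{t}$ belongs to $L^{1}(S)$ in each case. Dominated convergence proves \eqref{eq.claim}.

\item Step 4: Integration over $\Omega$.

The function $k^{p}$ is homogeneous of degree $p(\phi-1)=2\phi-1$. So, for $0<\eps<1$,
\[
\int_{\Gamma\cap(B_{1}\setminus B_{\eps})}k^{p}\,d\sigma=\frac{1-\eps^{\beta}}{\beta}J.
\]
If $J=\infty$, then \eqref{eq.flux} and the claim about the lower limit give $a'/m\to\infty$.

If $J<\infty$, the measure $k^{p}d\sigma$ gives no mass to spheres centered at the origin. Since $f_{t}\to1$ uniformly in $\Omega$, \eqref{eq.claim} implies
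\[
\frac1m\int_{\Omega\setminus B_{\eps}}f_{t}Hu_{t}^{-\gamma}dx\to\frac{1-\eps^{\beta}}{\beta}\,b_{\gamma}J.
\]
By \eqref{eq.flux}, Corollary~\ref{cor.aA} and the monotonicity of $\Phi$,
\[
\int_{\Omega\cap B_{\eps}}f_{t}Hu_{t}^{-\gamma}dx=\eps^{\beta}a'\Big(t+\ln\frac1\eps\Big)\leq C\eps^{\beta}a'(t).
\]
We let $t\to\infty$ and then $\eps\to0$, and obtain $a'/m\to b_{\gamma}J/\beta$.
\end{itemize}
This completes the proof of Lemma~\ref{lem.ode}.\qed

\section{Proof of main results}\label{sec.proofs}
\begin{proof}[Proof of Theorem~\ref{thm.general}]
The pointwise estimate is Corollary~\ref{cor.aA}, evaluated at $x=e^{-t}\theta$. For the supremum, note that $A(t)\to\infty$ and that $A(t)/t=\Phi(A(t))$ decreases. Hence $e^{-\phi t}A(t)$ decreases for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
(1) By \eqref{eq.sandwich}, $u_{t}/a(t)\to E$ uniformly on $\Sigma$. It remains to show that $a/\LL\to\KK$. For $\gamma<2$ and for $\gamma>2$, Lemma~\ref{lem.ode} says respectively that
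\[
(a^{1+\gamma})'\to\frac{(1+\gamma)I}{\beta},\qquad\big(a^{\frac{\gamma+1}{\gamma-1}}\big)'\to\frac{(\gamma+1)b_{\gamma}J}{(\gamma-1)\beta},
\]
and it suffices to integrate.

For $\gamma=2$ the lemma gives $(a^{3}/\ln a)'\to9J/\beta$, so $a^{3}/(t\ln a)\to9J/\beta$. If $J<\infty$, taking logarithms gives $\ln a/\ln t\to\frac13$. If $J=\infty$, then $\ln a\geq\frac13\ln t$ for large $t$. In both cases $a^{3}/(t\ln t)\to3J/\beta$.

(2) Take a solution with $f\equiv1$, and combine $a/\LL\to\KK$ with $a\sim A$.

(3) If $\gamma\leq1$, then $E^{1-\gamma}$ is bounded. If $\gamma\geq3$, the exponent in $J$ lies in $[0,1)$, and $k\in L^{2}(\partial\Sigma)$. Now let $\partial\Sigma\in C^{1}$. For $2\leq\gamma<3$, $J<\infty$ by Lemma~\ref{lem.k} (1). For $1<\gamma<2$, we have $H^{1-\gamma}\leq k_{*}^{1-\gamma}y^{1-\gamma}$ in each boundary cylinder. This is integrable by Lemma~\ref{lem.k} (2), so $I<\infty$ by homogeneity.

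(4) If $1<\gamma<3$, then $\psi^{1-\gamma}\lesssim d^{2\phi-2}$, which is integrable on $\Sigma$ because $\phi>\frac12$. By dominated convergence,
\[
s\Phi(s)\leq\int_{\Sigma}(sE+\psi)^{1-\gamma}d\theta\to0\quad\mbox{as }s\to\infty.
\]
So \eqref{eq.A} gives $A^{2}=tA\Phi(A)=o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.profile}]
Let $x_{j}=e^{-t_{j}}\theta_{j}\to0$ with $\theta_{j}\in\Sigma$, and let $\ell_{j}=d(\theta_{j})$. By \eqref{eq.Vbounds},
\begin{equation}\label{eq.ratio}
\frac{u(x_{j})}{V_{\mu(x_{j})}(d(x_{j}))}=\frac{\ell_{j}^{-\phi}u_{t_{j}}(\theta_{j})}{V_{\mu_{j}}(1)},\qquad\mu_{j}:=\KK\LL(t_{j})\,\ell_{j}^{-\phi}H(\theta_{j}).
\end{equation}
We have just proved that $\KK<\infty$ and $\KK\LL(t_{j})/a(t_{j})\to1$. It suffices to show that \eqref{eq.ratio} tends to $1$ along a subsequence. So we may assume that $\theta_{j}$ converges and that $\mu_{j}\to\mu\in[0,\infty]$.

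If $\theta_{j}$ tends to a point of $\Sigma$, then $\mu=\infty$. Otherwise, let $\xi_{j}\in\Gamma$ be a nearest point to $\theta_{j}$. Then $\theta_{j}=\xi_{j}+\ell_{j}\nu_{j}$, and $(\xi_{j},\nu_{j})$ is a flat sequence. In both cases $\Psi(\theta_{j})=O(\ell_{j}^{\phi})$, by Lemma~\ref{lem.flat} (1) in the second case.

If $\mu=\infty$, then \eqref{eq.sandwich} and \eqref{eq.Vbounds} show that the numerator and the denominator on the right of \eqref{eq.ratio} both equal $(1+o(1))\mu_{j}$. If $\mu<\infty$, both tend to $V_{\mu}(1)>0$, by Lemma~\ref{lem.layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.edge}]
We estimate $\Phi(s)$ for large $s$ and then solve \eqref{eq.A}.
\begin{itemize}
\item Step 1: Estimates of $E$ and $\psi$.

The two circles through a corner meet transversally, so they have a second common point. Stereographic projection from that point maps the part of $\Sigma$ near the corner conformally onto a plane sector of the same opening $\omega'$. At a smooth boundary point we likewise obtain a sector with $\omega'=\pi$.

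Let $(\varrho,\vartheta)$ be polar coordinates in the sector, let $\alpha=\pi/\omega'$, and let $\tau=\frac{2}{\omega'}\min\{\vartheta,\omega'-\vartheta\}$. Then $d\sim\varrho\tau$. In these coordinates $-\Delta E=\lambda_{\Sigma}c_{1}E$ and $-\Delta\psi=c_{1}\psi^{-\gamma}$, where $c_{1}$ is a smooth positive function.

Let $h=\varrho^{\alpha}\sin(\alpha\vartheta)$. It is a sub-solution of the equation for $E$. Since $\Delta(\varrho h)=(2\alpha+1)h/\varrho$, the function $(1-\varrho)h$ is a super-solution for small $\varrho$. In a sector of small radius, $-\Delta-\lambda_{\Sigma}c_{1}$ satisfies the maximum principle, and $E\sim h$ on the bounding arc by Hopf's lemma. Hence
\begin{equation}\label{eq.corner}
E\sim\varrho^{\alpha}\tau.
\end{equation}

By Lemma~\ref{lem.psi}, $\psi\gtrsim(\varrho\tau)^{\phi}$. If $\omega'\leq\pi$, the sector has a supporting line at each point $\xi$ of its sides. Comparison with a large multiple of the planar barrier $g^{\phi}$ from \eqref{eq.barrier}, in a disc of fixed radius around $\xi$, gives $\psi(z)\leq C|z-\xi|^{\phi}$. Thus $\psi\sim(\varrho\tau)^{\phi}$ when $\omega'\leq\pi$.

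\item Step 2: The contribution of one sector.

Let $q=\min\{\gamma,\frac{2}{\gamma-1}\}$ and $N(s)=\int_{0}^{1}\tau(s\tau+\tau^{\phi})^{-\gamma}d\tau$. Then $N\sim1$ on $[0,2]$. For $s\geq2$, splitting the integral at $\tau=s^{-1/(1-\phi)}$ gives
\[
N(s)\sim s^{-q}\quad\mbox{if }\gamma\neq2,\qquad N(s)\sim s^{-2}\ln s\quad\mbox{if }\gamma=2.
\]
By Step 1, the contribution of the sector to $\Phi(s)$ is at most a constant times
\[
\Phi_{\alpha}(s):=\int_{0}^{1}\varrho^{\alpha+\phi-1}N(s\varrho^{\alpha-\phi})\,d\varrho,
\]
and it is comparable to $\Phi_{\alpha}(s)$ when $\omega'\leq\pi$. If $\alpha\leq\phi$, then $\Phi_{\alpha}\lesssim N$, as $N$ is decreasing. If $\alpha>\phi$, put $q_{\alpha}=\frac{\alpha+\phi}{\alpha-\phi}$. Then
\[
\Phi_{\alpha}(s)=\frac{s^{-q_{\alpha}}}{\alpha-\phi}\int_{0}^{s}z^{q_{\alpha}-1}N(z)\,dz\sim\begin{cases}
N(s),&\mbox{if }q_{\alpha}>q,\\
N(s)\ln s,&\mbox{if }q_{\alpha}=q,\\
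s^{-q_{\alpha}},&\mbox{if }q_{\alpha}<q.
\end{cases}
\]

\item Step 3: Summation.

A direct computation gives
\[
\frac{1}{1+q_{\alpha}}=\frac12-\frac{\omega'}{(1+\gamma)\pi},\qquad\frac{1}{1+q}=\frac{\max\{1,\gamma-1\}}{1+\gamma}=\frac12-\frac{\omega_{*}}{(1+\gamma)\pi}.
\]
So the three cases in Step 2 are $\omega'>\omega_{*}$, $\omega'=\omega_{*}$ and $\omega'<\omega_{*}$. Since $\omega_{*}\leq\frac{\pi}{2}$, a sector at a smooth point contributes a quantity comparable to $N(s)$, and a reentrant corner contributes $O(N(s))$. A compact subset of $\Sigma$ contributes $O(s^{-\gamma})=O(N(s))$.

Cover $\partial\Sigma$ by finitely many sectors. In the three cases of the theorem, $\Phi(s)$ is then comparable to $N(s)$, $N(s)\ln s$ and $s^{-q_{\pi/\omega}}$, respectively. Finally, if $\Phi(s)\sim s^{-q'}(\ln s)^{i}$, then \eqref{eq.A} gives $A(t)\sim(t(\ln t)^{i})^{1/(1+q')}$. These are the stated rates.\qedhere
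\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.examples}]
First let $n=3$. Given $\omega\in(0,\frac{\pi}{2}]$, let $\mathcal{R}\subseteq\mathbb{R}^{2}$ be an open rhombus centered at the origin with smallest angle $\omega$. Let $\Sigma_{s}$ be the preimage of $s\mathcal{R}$ under the stereographic projection that sends $\vec{e_{3}}$ to the origin. It is bounded by four circular arcs, and its smallest angle is $\omega$. Its cone is a Lipschitz epigraph (see Appendix~\ref{app.notation}), and
\[
\lambda_{\Sigma_{s}}=\inf_{0\neq w\in C_{c}^{\infty}(\mathcal{R})}\frac{\int_{\mathcal{R}}|\nabla w|^{2}dz}{\int_{\mathcal{R}}4s^{2}(1+s^{2}|z|^{2})^{-2}w^{2}dz}.
\]
This is continuous in $s$, and it tends to infinity as $s\to0$. It tends to zero as $s\to\infty$, because the weight converges to $4\pi\delta_{0}$ and a point has zero capacity in the plane. Hence the cone over $\Sigma_{s}$ is critical for some $s$.

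For (1), take $\omega=(1+\gamma)\pi(\frac12-\kappa)\in(0,\omega_{*})$ and apply Theorem~\ref{thm.edge}.

For (2), take $\omega=\frac{\pi}{2}>\omega_{*}$, so that $A(t)\sim t^{\phi/2}$. Suppose that $w\in C(\overline{\Omega})$ solves \eqref{eq.solv}. Then $w\geq0$. For $|x|=\frac12$, Harnack's inequality for $H$ and comparison with a paraboloid in $B_{d(x)/2}(x)$ give $w(x)\gtrsim d(x)^{2}H(x)^{-\gamma}$. Let $x/|x|$ approach a corner along its bisector. Then $H(x)\sim d(x)^{2}$ by \eqref{eq.corner}. So $w(x)\gtrsim d(x)^{2-2\gamma}\to\infty$, a contradiction.

For $n>3$, take the product of $\mathbb{R}^{n-3}$ with the cone just constructed. It is a Lipschitz epigraph. It is critical, because $H$ remains a positive harmonic function of degree $\phi$ that vanishes on the boundary. A solution in three variables is also a solution in the product, with the same supremum on each $B_{r}$. By Theorem~\ref{thm.general}, the two cones therefore have comparable functions $A$. The argument excluding $w$ is unchanged.
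\end{proof}

\appendix
\section{Notations and conventions}\label{app.notation}
We write $q_{1}\lesssim q_{2}$ if $q_{1}\leq Cq_{2}$, and $q_{1}\sim q_{2}$ if also $q_{2}\lesssim q_{1}$. In Section~\ref{sec.annuli} the constants depend only on $(\Sigma,\gamma,\lambda,\Lambda)$. Later they may also depend on a fixed chart, test function or flat sequence. They never depend on $t$ or $j$. The meaning of ``large $t$'' and the rate of each $o(1)$ may depend on $u$ and $f$, as may the constants in the quoted estimates \eqref{eq.GLZ} and \eqref{eq.WZ}. When $n=2$, $\mathcal{H}^{n-2}$ is the counting measure.

A Lipschitz epigraphical cone is a set $\{x_{n}>g(x')\}$, with $g$ Lipschitz and positively homogeneous of degree one. Write $\theta=(\theta'\sin\vartheta,\cos\vartheta)$ with $\theta'\in\mathbb{S}^{n-2}$. The cross-section is then $\{\vartheta<\operatorname{arccot}g(\theta')\}$. So these cones correspond exactly to the sets $\{\vartheta<\vartheta_{0}(\theta')\}$ with $\vartheta_{0}:\mathbb{S}^{n-2}\to(0,\pi)$ Lipschitz. In particular, their cross-sections are connected Lipschitz domains.

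\section{Review of useful facts}\label{app.facts}
\begin{lemma}[Comparison and interior lower bound]\label{lem.compare}
Let $f\geq\lambda>0$.
\begin{itemize}
\item[(1)] Let $v,w\in C^{2}(D)\cap C(\overline{D})$ be positive in a bounded open set $D$, with $-\Delta v\leq fv^{-\gamma}$ and $-\Delta w\geq fw^{-\gamma}$. If $v\leq w$ on $\partial D$, then $v\leq w$ in $D$. The same holds in $\Sigma$.
\item[(2)] If $w>0$ and $-\Delta w\geq\lambda w^{-\gamma}$ in $B_{\rho}(x)$, then $w(x)\geq c(n,\gamma,\lambda)\rho^{\phi}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), $v-w$ is sub-harmonic where it is positive. For (2), compare $w(y)$ with $c\rho^{\phi-2}(\rho^{2}/4-|y-x|^{2})$ in $B_{\rho/2}(x)$.
\end{proof}

\begin{lemma}[Boundary Harnack principle; see \cite{Ke,Da,JKa}]\label{lem.BHP}
Let $D$ be a Lipschitz domain, let $\xi\in\partial D$, and let $r$ be small. Let $v,w>0$ be harmonic in $D\cap B_{C_{1}r}(\xi)$ and vanish continuously on $\partial D\cap B_{C_{1}r}(\xi)$. Let $x_{r}\in D\cap B_{2r}(\xi)$ satisfy $dist(x_{r},\partial D)\geq c_{0}r$. Then, in $D\cap B_{r}(\xi)$:
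\begin{itemize}
\item[(1)] $w(x)\leq C\big(dist(x,\partial D)/r\big)^{\alpha_{0}}w(x_{r})$;
\item[(2)] $v/w$ is comparable to $v(x_{r})/w(x_{r})$, and is H\"older continuous up to $\partial D$.
\end{itemize}
All constants, including $C_{1}$ and $\alpha_{0}>0$, depend only on $n$, $c_{0}$ and the Lipschitz character of $D$.
\end{lemma}
Cover $\partial\Sigma$ by finitely many such balls, and use Harnack's inequality in the rest of $\Sigma$. It follows that every $w\geq0$ that is harmonic in $\mathbb{A}$ and vanishes continuously on $\Gamma\cap\{\frac12<|x|<2\}$ satisfies
\begin{equation}\label{eq.BHP}
w\sim\langle w\rangle E\quad\mbox{on }\Sigma.
\end{equation}

\begin{lemma}[Harmonic measure]\label{lem.Dahlberg}
Let $D\subseteq\mathbb{R}^{n}$, $n\geq3$, be a bounded Lipschitz domain, and let $G$ be its Green function with a fixed pole.
\begin{itemize}
\item[(1)] The limit $P(\xi)=\lim_{y\to0^{+}}G(\xi+y\nu)/y$ exists in $(0,\infty)$ for almost every $\xi\in\partial D$, and $P\,d\sigma$ is the harmonic measure. The density $P$ satisfies a reverse H\"older inequality with exponent $2$. In particular, $P\in L^{2}(\partial D)$ and $P^{-\delta}\in L^{1}(\partial D)$ for some $\delta>0$.
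\item[(2)] If $\xi\in\partial D$, $y$ is small and $|x-\xi|\sim dist(x,\partial D)\sim y$, then $G(x)\sim y^{2-n}\int_{\partial D\cap B_{y}(\xi)}P\,d\sigma$.
\item[(3)] If $D$ is $C^{1}$, then $\ln P\in VMO(\partial D)$. In particular, $P^{-q}\in L^{1}(\partial D)$ for every $q>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (1) and (2) are due to Dahlberg \cite{Da}; for (2) see also \cite{JKa}. The integrability of $P^{-\delta}$ is a general property of $A_{\infty}$ weights \cite{CF}. Part (3) is the theorem of Jerison-Kenig \cite{JKb}, combined with the John-Nirenberg inequality.
\end{proof}

\end{document}
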